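\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Mp}{\mathcal{M}_+}
\newcommand{\eps}{\varepsilon}

\title{A pathwise proof of the Central Limit Theorem\\ for the age structure of population processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fan, Hamza, Jagers and Klebaner obtained a Central Limit Theorem for branching populations whose rates depend on age, on the whole age structure and on a large parameter $K$. We give a short proof of it. The driving martingale is shown to converge first. One deterministic estimate for the transport equation then bounds the fluctuations, makes them a Cauchy sequence, and gives uniqueness of the limit. No tightness criterion is needed, and convergence holds in $W^{-3}$ as well as in the original space $W^{-4}$. We also show that the continuity hypothesis on the offspring second moments must be read in the weak topology, since the statement fails when it is read in total variation.
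\end{abstract}

\section{Introduction}

In a general branching process individuals age, bear children and die. Jagers and Klebaner \cite{JK} let the rates of these events depend on the ages of all those alive. Individuals then cease to be independent, but the age structure, regarded as a measure $A^K_t$, is a Markov process. When the population is of the order of a large parameter $K$, such as a carrying capacity, one looks for a deterministic approximation and a Gaussian correction to it.

Limit theorems of both kinds were given for age-structured populations by Oelschl\"ager \cite{Oel}; see also Ferri\`ere and Tran \cite{FT}. For the present model, Hamza, Jagers and Klebaner \cite{HJK} proved that $\bar A^K=A^K/K$ converges to a deterministic path $\bar A$. Fan, Hamza, Jagers and Klebaner \cite{FHJK} proved the Central Limit Theorem (CLT) for $Z^K=\sqrt K(\bar A^K-\bar A)$, and extended it to several types in \cite{FHJK2}. Their proof uses the Sobolev embedding method of M\'etivier \cite{Met}. It estimates a stochastic convolution, derives moment bounds in two successive Sobolev spaces, and checks the Aldous--Rebolledo criterion in a third. It then shows that limit points are continuous, identifies them, and proves uniqueness.

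Here these steps are replaced by one inequality, Lemma \ref{L:transport}, which bounds the solution of a transport equation by the supremum norm of its noise. Applied to $Z^K$, it shows that the fluctuations are bounded. Applied to $Z^K-Z^L$, on a space where the driving martingales converge almost surely, it shows that the fluctuations are Cauchy. This constructs the limit and proves convergence to it at the same time. Applied to the difference of two solutions, it gives uniqueness. The only probabilistic limit theorem used is the martingale CLT in $\R^d$.

Treating fluctuations as a continuous function of the noise is a classical idea. It is the method of Ethier and Kurtz \cite[Chapter 11]{EK} in finite dimensions, and is akin to Tanaka's approach to mean-field limits, for which see \cite{CDFM}. The closest precedents are the works of Decreusefond and Moyal \cite{DM} and Reed and Talreja \cite{RT} on infinite-server queues, where customers do not interact. They solve linear transport equations pathwise in the space of tempered distributions, and formula \eqref{E:duhamel} below is a version of the solution formula in \cite{DM}. The shifted test functions and the splitting of the rate increments are taken from \cite{FHJK}. What we add is the treatment of the interaction: the noise lives in $W^{-1}$, so the one derivative lost in the pathwise formula costs nothing under the hypotheses of \cite{FHJK}.

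One of those hypotheses needs care. The second moments of the offspring numbers are assumed Lipschitz in the age structure. The Lipschitz condition comes from \cite{HJK}, where the distance is Prokhorov's, but \cite{FHJK} restates it with the total variation norm. We prove the theorem under a condition weaker than the Prokhorov version. With the total variation version the statement is false, and our proof covers every case of it in which the conclusion is true.

Section \ref{S:model} describes the model. The theorem is stated in Section \ref{S:CLT} and proved in Section \ref{S:proof}. Section \ref{S:example}, which the proof does not use, justifies the claims of the previous paragraph.

We write $(f,\mu)$ for the action of a measure or functional $\mu$ on a function $f$, $\D$ for Skorokhod space, and $\Rightarrow$ for convergence in law. The letter $c$ stands for non-random constants that do not depend on $K$ and may change between occurrences. The parameter $K\ge1$ tends to infinity along an arbitrary sequence.

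\section{The model and its evolution equation}\label{S:model}

Fix $\T=[0,T]$. The initial populations are deterministic, with all ages at most $a^*<\infty$, so ages up to time $T$ lie in $\T^*=[0,T^*]$, where $T^*=T+a^*$. Let $\Mp$ be the finite positive measures on $\T^*$, with the weak topology. The measure $A^K_t$ has a unit atom at the age of each individual alive at time $t$, and $\bar A^K_t=A^K_t/K$.

Suppose that $\bar A^K_{t-}=A$. An individual aged $x$ then gives birth at rate $b^K_A(x)$, to a litter of random size $\check\xi^K_A(x)$. It dies at rate $h^K_A(x)$, leaving $\hat\xi^K_A(x)$ newborns. The litter sizes have means $\check m^K_A(x),\hat m^K_A(x)$ and second moments $\check v^K_A(x),\hat v^K_A(x)$. We omit the accent in statements that apply to both, and put
\[
n=b\check m+h\hat m,\qquad w=b\check v+h\hat v .
\]
Throughout, $b,h,m,v$ are measurable and bounded uniformly in $(K,A,x)$, and $\sup_K(1,\bar A^K_0)<\infty$. For any parameter $q$ we abbreviate $q^K_{\bar A^K_s}$ to $q^K_s$.

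The drift depends on the parameters through the pair $r=(h;n)$ and the bilinear map
\[
F(r,\mu)=(n,\mu)\delta_0-h\mu,\qquad\text{that is,}\qquad (f,F(r,\mu))=(f(0)n-hf,\mu).
\]
At a birth $A^K$ jumps by $\check\xi\delta_0$, and at a death at age $x$ it jumps by $\hat\xi\delta_0-\delta_x$. Let $J^K_t$ be the sum of the jumps up to time $t$, and define the signed measure
\[
M^K_t=\frac1{\sqrt K}\Big(J^K_t-\int_0^tF(r^K_s,A^K_s)\,ds\Big).
\]
The following decomposition goes back to \cite{JK}.

\begin{proposition}\label{P:model}
We have $\sup_{t\le T}\E(1,\bar A^K_t)\le c$. For $f\in C^1(\T^*)$ and $t\in\T$,
\begin{equation}\label{E:AK}
(f,\bar A^K_t)=(f,\bar A^K_0)+\int_0^t\big[(f',\bar A^K_s)+(f,F(r^K_s,\bar A^K_s))\big]ds+\frac1{\sqrt K}(f,M^K_t).
\end{equation}
For continuous $f$, the process $(f,M^K)$ is a square-integrable martingale with
\begin{equation}\label{E:QV}
\big\langle (f,M^K)\big\rangle_t=\int_0^t\big(f(0)^2w^K_s+h^K_sf^2-2f(0)h^K_s\hat m^K_sf,\ \bar A^K_s\big)ds,
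\end{equation}
and $\E\sup_{t\le T}(f,M^K_t)^2\le c\|f\|_\infty^2$.
\end{proposition}

\begin{proof}
Stop the process at its $N$th event. The expected population size grows at a rate at most $c$ times itself, so it is at most $cK$ by Gronwall's inequality, uniformly in $N$. The expected number of events in $\T$ is then also at most $cK$. Letting $N\to\infty$ rules out explosion and gives the first bound.

Between events $(f,A^K_t)$ has derivative $(f',A^K_t)$, which gives \eqref{E:AK}. The jumps of $(f,A^K)$ are $\check\xi f(0)$ and $\hat\xi f(0)-f(x)$. Weighting their means by the rates shows that $\int_0^t(f,F(r^K_s,A^K_s))ds$ is the compensator of $(f,J^K)$. Weighting their second moments gives \eqref{E:QV}. The last bound is Doob's inequality.
\end{proof}

\section{The Central Limit Theorem}\label{S:CLT}

\subsection{The deterministic limit and the fluctuations}

Let $b^\infty,h^\infty,m^\infty,v^\infty$ be the limiting parameters, and form $n^\infty,w^\infty,r^\infty$ from them as above. The CLT is centred at the limit $\bar A$ in the Law of Large Numbers of \cite{HJK}. All we use about $\bar A$ is that it is a continuous path in $\Mp$ satisfying
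\begin{equation}\label{E:A}
(f,\bar A_t)=(f,\bar A_0)+\int_0^t\big[(f',\bar A_s)+(f,F(r_s,\bar A_s))\big]ds,\qquad f\in C^1(\T^*).
\end{equation}
Here and below $q_s$ stands for $q^\infty_{\bar A_s}$. The convergence $\bar A^K\to\bar A$ will follow from our estimates.

Put $Z^K=\sqrt K(\bar A^K-\bar A)$. Subtracting \eqref{E:A} from \eqref{E:AK} gives
\begin{gather}
(f,Z^K_t)=(f,Z^K_0)+\int_0^t\big[(f',Z^K_s)+(f,g^K_s)\big]ds+(f,M^K_t),\label{E:ZK}\\
g^K_s=F(r^K_s,Z^K_s)+F\big(\sqrt K(r^K_s-r_s),\bar A_s\big).\label{E:gK}
\end{gather}

\subsection{Function spaces}

Write $C^j=C^j(\T^*)$. Let $W^j$ be the Sobolev space on $\T^*$ with norm $\|f\|_j^2=\sum_{i\le j}\int(f^{(i)})^2dx$, and let $W^{-j}$ be its dual, with norm $\|\cdot\|_{-j}$. We use the following standard facts \cite{AF}.

The embeddings $W^{j+1}\subset C^j$ and $W^{-j}\subset W^{-(j+1)}$ are compact. In particular, weak convergence in $\Mp$ implies convergence in $W^{-1}$, and $Z^K$ and $M^K$ are c\`adl\`ag in $W^{-1}$. Every $f\in W^j$ extends to some $\phi\in W^j(\R)$ with $\|\phi\|_{W^j(\R)}\le c\|f\|_j$. Finally, Leibniz's rule and the bound $\|f\|_\infty\le c\|f\|_1$ give, for $1\le j\le4$,
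\begin{equation}\label{E:F}
\|F(r,\mu)\|_{-j}\le c\|r\|_{C^j}\|\mu\|_{-j},\qquad
\|F(r,A)\|_{-j}\le c\|r\|_\infty(1,A)\quad(A\in\Mp).
\end{equation}
The norm of a pair is the larger of the norms of its components.

\subsection{Statement of the theorem}

The assumptions are numbered as in \cite{FHJK}. In (A2) and (A3), $q$ is any of $b,h,m$.

\begin{itemize}
\item[(A0)] The maps $A\mapsto v^K_A$ are equicontinuous from the weak topology to the supremum norm, and $\|v^K_A-v^\infty_A\|_\infty\to0$ for each $A$.
\item[(A1)] All litter sizes are stochastically dominated by one variable $\Xi$ with $\E\Xi^2<\infty$.
\item[(A2)] $\sqrt K\sup_A\|q^K_A-q^\infty_A\|_\infty\to0$, \ $\sup_{K,A}\|q^K_A\|_{C^3}<\infty$, \ and $\sup_A\|q^\infty_A\|_{C^4}<\infty$.
\item[(A3)] For each $A\in\Mp$ there is a linear map $\partial q^\infty_A$ from $W^{-4}$ to the bounded functions, with $\|\partial q^\infty_A(z)\|_\infty\le c\|z\|_{-4}$ uniformly in $A$, such that
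\[
\|q^\infty_B-q^\infty_A-\partial q^\infty_A(B-A)\|_\infty=o(\|B-A\|_{-4})\quad\text{as }\|B-A\|_{-4}\to0,\ B\in\Mp.
\]
\item[(A4)] $Z^K_0\to Z_0$ in $W^{-4}$, and $\sup_K\|Z^K_0\|_{-2}<\infty$.
\end{itemize}

Conditions (A1)--(A4) follow from their namesakes in \cite{FHJK}. Condition (A0) holds if the $v^K$ converge and are uniformly Lipschitz for the Prokhorov metric; it requires no continuity in age. By the product rule, (A2) and (A3) also hold for $q=n$. We write $\partial q_s$ for $\partial q^\infty_{\bar A_s}$.

\begin{theorem}\label{T:CLT}
Under {\rm(A0)--(A4)}, $(Z^K,M^K)\Rightarrow(Z,M)$ in $\D(\T,W^{-3}\times W^{-1})$. In particular, $Z^K\Rightarrow Z$ in $\D(\T,W^{-4})$. The limit has continuous paths. The process $M$ is centred Gaussian with independent increments, and for $f\in W^1$ the martingale $(f,M)$ has
\begin{equation}\label{E:QVlim}
\big\langle(f,M)\big\rangle_t=\int_0^t\big(f(0)^2w_s+h_sf^2-2f(0)h_s\hat m_sf,\ \bar A_s\big)ds.
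\end{equation}
For $f\in W^4$ and $t\in\T$,
\begin{multline}\label{E:Z}
(f,Z_t)=(f,Z_0)+\int_0^t\big(f(0)\,\partial n_s(Z_s)-\partial h_s(Z_s)f,\ \bar A_s\big)ds\\
+\int_0^t\big(f'-h_sf+f(0)n_s,\ Z_s\big)ds+(f,M_t).
\end{multline}
Given $Z_0$ and $M$, no other bounded measurable path in $W^{-4}$ satisfies \eqref{E:Z} for all smooth $f$, and this equation determines the law of $Z$.
\end{theorem}

\section{Proof of the Central Limit Theorem}\label{S:proof}

\subsection{An estimate for the transport equation}

\begin{lemma}\label{L:transport}
Let $j\in\{2,3,4\}$. Let $z,g:\T\to W^{-j}$ and $\mu:\T\to W^{-1}$ be bounded and measurable, with
\[
(f,z_t)=(f,z_0)+\int_0^t\big[(f',z_s)+(f,g_s)\big]ds+(f,\mu_t),\qquad f\in C^\infty,\ t\in\T.
\]
If $\|g_s\|_{-j}\le\kappa\|z_s\|_{-j}+\gamma_s$, with $\kappa\ge0$ constant and $\gamma\ge0$ integrable, then
\[
\sup_{t\le T}\|z_t\|_{-j}\le c_\kappa\Big(\|z_0\|_{-j}+\sup_{t\le T}\|\mu_t\|_{-1}+\int_0^T\gamma_s\,ds\Big),
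\]
where $c_\kappa$ depends only on $\kappa$, $T$ and $T^*$.
\end{lemma}

\begin{proof}
The equation says that $y=z-\mu$ starts at $z_0$ and is the indefinite integral, in $W^{-(j+1)}$, of the bounded functionals $f\mapsto(f',z_s)+(f,g_s)$. Fix $t$ and $\phi\in C_c^\infty(\R)$, and let $f_s$ be the restriction of $\phi(\cdot+t-s)$ to $\T^*$. The path $s\mapsto f_s$ is continuously differentiable in $W^{j+1}$, with derivative $-f_s'$. By the product rule, for almost every $s$,
\[
\frac d{ds}(f_s,y_s)=-(f_s',y_s)+(f_s',z_s)+(f_s,g_s)=(f_s',\mu_s)+(f_s,g_s).
\]
Therefore
\begin{equation}\label{E:duhamel}
(f_t,z_t)=(f_0,z_0)+(f_t,\mu_t)+\int_0^t\big[(f_s',\mu_s)+(f_s,g_s)\big]ds.
\end{equation}
As $j\ge2$, the norms $\|f_s\|_j$, $\|f_s\|_1$ and $\|f_s'\|_1$ are all at most $\|\phi\|_{W^j(\R)}$. Now $f_t$ is the restriction of $\phi$ itself, so density of $C_c^\infty(\R)$ and the extension property give
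\[
\|z_t\|_{-j}\le c\Big(\|z_0\|_{-j}+\sup_{s\le T}\|\mu_s\|_{-1}+\int_0^t\|g_s\|_{-j}\,ds\Big).
\]
Insert the bound on $g$ and apply Gronwall's inequality.
\end{proof}

\subsection{Boundedness of $M^K$ and $Z^K$}

For $l\ge0$ let $e_l$ be the function $\cos(l\pi x/T^*)$, normalised in $W^1$. Since $e_l'$ vanishes at both endpoints, integration by parts gives $\langle f,e_l\rangle_{W^1}=(1+(l\pi/T^*)^2)\int fe_l\,dx$. Hence $(e_l)$ is a complete orthonormal system in $W^1$, and $\|\mu\|_{-1}^2=\sum_l(e_l,\mu)^2$. Moreover $\|e_l\|_\infty\le c/(1+l)$, so Proposition \ref{P:model} gives
\begin{equation}\label{E:coord}
\E\sup_{t\le T}(e_l,M^K_t)^2\le\frac c{(1+l)^2}.
\end{equation}

Let $q$ be any of $b,h,m,n$. By (A3) and the mean value inequality on the convex set $\Mp$, we have $\|q^\infty_A-q^\infty_B\|_\infty\le c\|A-B\|_{-4}$. Inserting $q^\infty_{\bar A^K_s}$ and using (A2), we get
\begin{equation}\label{E:rates}
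\sqrt K\,\|q^K_s-q_s\|_\infty\le c\big(1+\|Z^K_s\|_{-2}\big).
\end{equation}

\begin{proposition}\label{P:bound}
We have $\E\sup_{t\le T}\|M^K_t\|_{-1}^2\le c$ and, path by path,
\[
\sup_{t\le T}\|Z^K_t\|_{-2}\le c\Big(1+\sup_{t\le T}\|M^K_t\|_{-1}\Big).
\]
\end{proposition}

\begin{proof}
The first bound is the sum of \eqref{E:coord} over $l$. For the second, apply the two inequalities \eqref{E:F} to the two terms of \eqref{E:gK}. By (A2), \eqref{E:rates} and the boundedness of $(1,\bar A_s)$,
\begin{equation}\label{E:gbound}
\|g^K_s\|_{-2}\le c\big(1+\|Z^K_s\|_{-2}\big).
\end{equation}
Now apply Lemma \ref{L:transport} with $j=2$ to \eqref{E:ZK}, and use (A4).
\end{proof}

\subsection{Convergence of $M^K$}

We use the martingale CLT in the following form \cite[Theorem VIII.3.22]{JS}. Let $X^K$ be square-integrable $\R^d$-valued martingales started at $0$, with
\begin{equation}\label{E:Lind}
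\E\sum_{t\le T}|\Delta X^K_t|^2\mathbf 1_{|\Delta X^K_t|>\eta}\to0\qquad\text{for every }\eta>0,
\end{equation}
and let $X$ be a continuous Gaussian martingale started at $0$. Then $X^K\Rightarrow X$ if and only if the matrices $\langle X^K\rangle_t$ converge in probability to $\langle X\rangle_t$ for each $t$. This section needs only the ``if'' part, for which see also \cite[Theorem 7.1.4]{EK}.

\begin{proposition}\label{P:M}
$M^K\Rightarrow M$ in $\D(\T,W^{-1})$, where $M$ is as in Theorem \ref{T:CLT}.
\end{proposition}

\begin{proof}
\emph{Quadratic variations.} We first show that \eqref{E:QV} converges in probability to \eqref{E:QVlim}. By Proposition \ref{P:bound}, both $\sup_t\|\bar A^K_t-\bar A_t\|_{-2}$ and $K^{-1/2}\sup_t\|M^K_t\|_{-1}$ tend to $0$ in probability. Passing to subsequences, we may assume that they do so almost surely and argue on a fixed path. Then the masses $(1,\bar A^K_s)$ are uniformly bounded, and $\bar A^K_s\to\bar A_s$ weakly for each $s$. By \eqref{E:rates}, $\|q^K_s-q_s\|_\infty\to0$ for $q=b,h,m,n$. These parameters are continuous in age, so dominated convergence handles the terms of \eqref{E:QV} that do not contain $w$. It remains to prove
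\begin{equation}\label{E:w}
\int_0^t(w^K_s,\bar A^K_s)\,ds\to\int_0^t(w_s,\bar A_s)\,ds,\qquad t\in\T.
\end{equation}

By (A0), $\|w^K_s-w_s\|_\infty\to0$ for each $s$, and $s\mapsto w_s$ is continuous in the supremum norm. Replace $w^K_s$ by $w_s$, and approximate the latter uniformly by step functions of $s$. This reduces \eqref{E:w} to
\[
\int_0^t(\psi,\bar A^K_s)\,ds\to\int_0^t(\psi,\bar A_s)\,ds\qquad\text{for bounded Borel }\psi.
\]
Take $f(x)=\int_0^x\psi$ in \eqref{E:AK} and \eqref{E:A}, with $f'$ read as $\psi$. Both identities hold, because they hold for continuous $\psi$ and are preserved under bounded pointwise limits of $\psi$. Since $f\in W^1\subset C^0$, every other term of \eqref{E:AK} converges to its counterpart in \eqref{E:A}, and the martingale term vanishes. So the term containing $\psi$ converges too.

\emph{Finitely many coordinates.} Fix $N$ and let $X^K=((e_l,M^K))_{l<N}$. Its matrix $\langle X^K\rangle_t$ converges, by polarisation. Events occur at total rate at most $cK(1,\bar A^K_s)$, and an event with litter size $\xi$ moves $X^K$ by at most $c(1+\xi)/\sqrt K$, where $c$ may depend on $N$. By (A1), the expectation in \eqref{E:Lind} is at most
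\[
c\,\E\big[(1+\Xi)^2\,\mathbf 1_{c(1+\Xi)>\eta\sqrt K}\big]\to0 .
\]
Thus $X^K$ converges to a continuous Gaussian martingale. The limit laws are consistent in $N$, so they are those of $(X_l)_{l<N}$ for a single sequence $(X_l)_{l\ge0}$. By \eqref{E:QVlim} and Doob's inequality, the $X_l$ also satisfy the bound \eqref{E:coord}.

\emph{All coordinates.} Let $(e_l^*)$ be the dual basis of $W^{-1}$. Since $\sum_l\E\sup_tX_l(t)^2<\infty$, the series $M=\sum_lX_le_l^*$ converges uniformly in $W^{-1}$, almost surely. Its sum is a continuous centred Gaussian process with independent increments. Formula \eqref{E:QVlim} holds for finite combinations of the $e_l$, and extends to $W^1$ by continuity.

Let $P_N$ be the projection on the first $N$ coordinates. We have shown that $P_NM^K\Rightarrow P_NM$. By \eqref{E:coord},
\[
\E\sup_{t\le T}\|M^K_t-P_NM^K_t\|_{-1}^2\le c/N
\]
uniformly in $K$, and the same bound holds for $M$. The Skorokhod distance is at most the uniform distance, so $M^K\Rightarrow M$ by the approximation theorem \cite[Theorem 3.2]{Bil}.
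\end{proof}

\subsection{Convergence of $Z^K$}

Define the deterministic linear operators
\[
G_sz=F(r_s,z)+F(\partial r_s(z),\bar A_s).
\]
By \eqref{E:F}, (A2) and (A3),
\begin{equation}\label{E:G}
\|G_sz\|_{-j}\le c\|z\|_{-j},\qquad j=2,3,4.
\end{equation}
They are measurable in $s$. Indeed, for $z\in\Mp$, $\partial r_s(z)$ is a limit of difference quotients that are continuous in $s$ with values in $C^0\times C^0$, and $\Mp$ spans a dense subspace of $W^{-4}$. Equation \eqref{E:Z} is the equation of Lemma \ref{L:transport} with $g_s=G_sZ_s$ and $\mu=M$. We compare it with \eqref{E:ZK} by setting $\eps^K_s=g^K_s-G_sZ^K_s$.

\begin{lemma}\label{L:rem}
Along any sequence of paths with $\sup_K\sup_{t\le T}\|Z^K_t\|_{-2}<\infty$, we have $\int_0^T\|\eps^K_s\|_{-2}\,ds\to0$.
\end{lemma}

\begin{proof}
By \eqref{E:gK} and \eqref{E:F},
\[
\|\eps^K_s\|_{-2}\le c\|r^K_s-r_s\|_{C^2}\|Z^K_s\|_{-2}+c\big\|\sqrt K(r^K_s-r_s)-\partial r_s(Z^K_s)\big\|_\infty .
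\]
Fix $s$. The functions $r^K_s-r_s$ are bounded in $C^3$ by (A2), and tend to $0$ uniformly by \eqref{E:rates}. By the Arzel\`a--Ascoli theorem they tend to $0$ in $C^2$. The last norm is at most
\[
\sqrt K\sup_A\|r^K_A-r^\infty_A\|_\infty+\sqrt K\,\big\|r^\infty_{\bar A^K_s}-r^\infty_{\bar A_s}-\partial r_s(\bar A^K_s-\bar A_s)\big\|_\infty .
\]
This tends to $0$ by (A2) and (A3), because $\|\bar A^K_s-\bar A_s\|_{-4}=O(K^{-1/2})$. By \eqref{E:gbound} and \eqref{E:G}, $\|\eps^K_s\|_{-2}$ is bounded in $(K,s)$, so dominated convergence applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:CLT}]
By Proposition \ref{P:M} and Skorokhod's representation theorem \cite[Theorem 6.7]{Bil}, we can realise the $M^K$ and $M$ on one probability space so that $M^K\to M$ almost surely. As $M$ is continuous, the convergence is uniform in $W^{-1}$. On an extension of this space, draw each $\bar A^K$ from its conditional law given $M^K$. Each pair $(\bar A^K,M^K)$ keeps its law, and so still satisfies \eqref{E:ZK}. From now on we fix a sample point outside a null set.

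By Proposition \ref{P:bound} the paths $Z^K$ are uniformly bounded in $W^{-2}$, so Lemma \ref{L:rem} applies. Also $Z^K_0\to Z_0$ in $W^{-3}$, by (A4) and compactness of the embedding $W^{-2}\subset W^{-3}$. The difference $z=Z^K-Z^L$ satisfies the equation of Lemma \ref{L:transport} with
\[
\mu=M^K-M^L,\qquad g_s=G_sz_s+\eps^K_s-\eps^L_s.
\]
That lemma with $j=3$, together with \eqref{E:G}, gives
\[
\sup_{t\le T}\|Z^K_t-Z^L_t\|_{-3}\le c\Big(\|Z^K_0-Z^L_0\|_{-3}+\sup_{t\le T}\|M^K_t-M^L_t\|_{-1}+\int_0^T\big(\|\eps^K_s\|_{-2}+\|\eps^L_s\|_{-2}\big)ds\Big).
\]
The right-hand side tends to $0$ as $K,L\to\infty$. Hence $Z^K$ converges uniformly in $W^{-3}$ to a path $Z$. This path is continuous, because $M$ is continuous and, by \eqref{E:ZK}, so is each $Z^K-M^K$. If $f\in W^4$ then $f'\in W^3$, so we may pass to the limit in \eqref{E:ZK}, with $g^K_s=G_sZ^K_s+\eps^K_s$. The result is \eqref{E:Z}. Almost sure uniform convergence of $(Z^K,M^K)$ implies the stated convergence in law.

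Finally, let $Z$ and $\tilde Z$ be bounded measurable $W^{-4}$-valued solutions with the same initial value, driven by paths $M$ and $\tilde M$. Lemma \ref{L:transport} with $j=4$ gives
\[
\sup_{t\le T}\|Z_t-\tilde Z_t\|_{-4}\le c\sup_{t\le T}\|M_t-\tilde M_t\|_{-1}.
\]
So the solution is unique and is a Lipschitz function of the driving path. Its law is therefore determined by that of $M$.
\end{proof}

\section{Example: second moments that detect atoms}\label{S:example}

Read literally, \cite{FHJK} has in place of our (A0) the condition
\[
\|v^K_A-v^K_B\|_\infty\le c\|A-B\|_{TV},\qquad \|v^K_A-v^\infty_A\|_\infty\to0.\tag{A0$'$}
\]
This does not control $v^K_{\bar A^K_s}-v^\infty_{\bar A_s}$, since the atomic measures $\bar A^K_s$ need not approach $\bar A_s$ in total variation. For $b$, $h$ and $m$ the issue does not arise, because of (A2) and (A3).

\subsection{A counterexample under (A0$'$)}

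Let $\theta(A)=\min\{1,\sum_xA(\{x\})\}$. This is a Borel function on $\Mp$, and is $1$-Lipschitz in total variation. Take $h=0$, $\hat\xi=0$ and $b=1$. Let $\check\xi$ equal $1$ or $3$ with probability $\theta(A)/2$ each, and $2$ otherwise. Then $\check m=2$ and $w=\check v=4+\theta(A)$. For integer $K$ let $A^K_0=\sum_{i=1}^K\delta_{i/K}$, and let $\bar A_0$ be Lebesgue measure on $[0,1]$. Since $|(f,Z^K_0)|\le K^{-1/2}\|f'\|_\infty$, we have $Z^K_0\to0$ in $W^{-2}$. All the hypotheses of \cite{FHJK} hold, with (A0$'$).

The measure $\bar A_t$ has density $2e^{2(t-x)}$ on $[0,t]$ and $1$ on $(t,t+1]$. So its mass is $e^{2t}$, and $w_s=4$. Equations \eqref{E:QVlim} and \eqref{E:Z} with $f=1$ would give $(1,Z_t)$ the variance
\[
4\int_0^te^{4(t-s)}e^{2s}\,ds=2(e^{4t}-e^{2t}).
\]
However, $\bar A^K_t$ is always atomic with mass at least $1$. The process is therefore the same as the one with $\theta$ replaced by the constant $1$. Theorem \ref{T:CLT} applies to that process, with $w=5$, and shows that the limit of $(1,Z^K_t)$ has variance $\frac52(e^{4t}-e^{2t})$.

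\subsection{The exact condition}

No true case of the statement is lost by working with the proof above.

\begin{proposition}
Assume {\rm(A1)--(A4)}, and let $v^\infty$ be bounded and measurable. Then $Z^K$ converges in law in $\D(\T,W^{-4})$ to a solution of \eqref{E:Z}, driven by continuous Gaussian martingales satisfying \eqref{E:QVlim}, if and only if \eqref{E:w} holds in probability. In that case all of Theorem \ref{T:CLT} holds.
\end{proposition}

\begin{proof}
Condition (A0) was used only to prove \eqref{E:w}, which gives sufficiency. Conversely, suppose that $Z^K\Rightarrow Z$. By \eqref{E:ZK} with $f=1$,
\[
(1,M^K_t)=(1,Z^K_t-Z^K_0)-\int_0^t(1,G_sZ^K_s)\,ds-\int_0^t(1,\eps^K_s)\,ds .
\]
Lemma \ref{L:rem} holds for every bounded sequence of paths, and so holds uniformly over paths with $\sup_t\|Z^K_t\|_{-2}\le R$, for each $R$. By Proposition \ref{P:bound}, the last integral therefore tends to $0$ in probability, uniformly in $t$. The other terms form a continuous function of the path $Z^K$, so $(1,M^K)\Rightarrow(1,M)$ by \eqref{E:Z}. We checked \eqref{E:Lind} without using (A0). The ``only if'' part of the martingale CLT now shows that \eqref{E:QV} converges in probability to \eqref{E:QVlim} for $f=1$. The terms without $w$ converge in any case, and \eqref{E:w} follows.
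\end{proof}

\end{document}
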